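# The Tracy–Widom law for sample correlation matrices of dependent variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Tracy–Widom law for the largest eigenvalue of Pearson's sample correlation matrix has been known since 2012 for independent variables. We prove it for a general population correlation matrix $R$ with a regular edge, assuming only concentration of quadratic forms. We also allow finitely many common factors of arbitrary non-critical strength. The largest non-outlier eigenvalue is then Tracy–Widom if $\|R\|_F\ll n^{5/6}$, Gaussian if $\|R\|_F\gg n^{5/6}$, and an independent sum of the two at the threshold.

## 1. Introduction

Principal component analysis is often performed on standardized data, that is, on the sample correlation matrix $\hat R$ of $n$ observations of $p$ variables. We study the fluctuations of its edge eigenvalues when $p\asymp n$.

**Previous results.** For sample *covariance* matrices with a general population, the Tracy–Widom law was proved by El Karoui [EK1], Lee and Schnelli [LS], Knowles and Yin [KY], and Fan and Johnstone [FJ]. Chen and Lyu [CL] recently proved it under concentration of quadratic forms, using the local laws of [FMPW, MM]. Cai, Han and Pan [CHP] showed that the largest non-outlier eigenvalue remains Tracy–Widom in the presence of divergent spikes.

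For sample *correlation* matrices, the Tracy–Widom law is due to Bao, Pan and Zhou [BPZ] and to Pillai and Yin [PY]. Both require independent variables, so that $R=I$. For $R\ne I$ the known results include:

- first-order limits of extreme eigenvalues, by comparison with the covariance matrix in operator norm [EK2, H];
- central limit theorems for linear spectral statistics [YZZ] and for outliers [MJMY];
- their joint law under divergent spikes, due to Zhou and Yin [ZY], who showed that standardization passes factor fluctuations on to linear statistics of the remaining spectrum.

To my knowledge, no edge limit law was known for general $R$. The obstacle is that each sample variance fluctuates by $n^{-1/2}$, far above the edge scale $n^{-2/3}$. Moreover, the standardized data matrix has neither independent rows nor independent columns.

**What is new.** Theorem 1 proves the Tracy–Widom law for general $R$. Theorem 2 gives the transition to Gaussian fluctuations under strong factors. Both follow from Theorem 3, which couples the edge eigenvalues of $\hat R$ to those of a covariance matrix within $n^{-7/10}$.

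**The idea.** We build on Jiang and Li [JL], who studied tests for a mean. Instead of bounding the sample variances uniformly, they keep them inside a quadratic form and compute its second moment. Covariances between sample variances are governed by the $r_{ij}^2$, so the effect of standardization is controlled by a Frobenius norm [JL, Lemma 4.1]. Separating the spikes of $R$ from the remainder then gives a limit that is a convolution of two laws.

In [JL] the vector in the quadratic form is independent of the sample variances. Here it is an edge eigenvector of the same data. Proposition 4 carries out the second-moment argument in this dependent setting.

## 2. Model and results

Eigenvalues are listed in decreasing order. We write $n_+(A)$ and $n_-(A)$ for the numbers of positive and negative eigenvalues of $A$, and $\operatorname{diag}A$ for its diagonal part. The constant $\tau>0$ is fixed.

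The observations are
$$x_\mu=Lf_\mu+q_\mu\in\mathbb R^p,\qquad \mu=1,\dots,n,$$
where $L$ is a deterministic $p\times K$ matrix and $K\ge0$ is fixed. Pearson's matrix is
$$\hat R=(\operatorname{diag}\hat S)^{-1/2}\hat S(\operatorname{diag}\hat S)^{-1/2},\qquad \hat S=\frac1n\sum_\mu(x_\mu-\bar x)(x_\mu-\bar x)^T .$$

We use the following assumptions.

**(A1)** $p/n\to\phi\in(0,\infty)$ and $\tau I\le\Sigma\le\tau^{-1}I$.

**(A2)** The $q_\mu$ are independent and centered, with covariance $\Sigma$. For every $d\geq 2$ and every deterministic symmetric $A$,
$$\|q_\mu^TAq_\mu-\operatorname{tr}\Sigma A\|_{L^d}\le C_d\|A\|_F .$$

**(A3)** The $f_\mu$ are independent of the $q_\mu$. They are i.i.d. from a fixed law with mean zero, identity covariance and all moments finite.

Since $\hat R$ is invariant under shifts and positive rescalings of the variables, we assume that $R=LL^T+\Sigma$ has unit diagonal. The rows $\ell_i^T$ of $L$ then satisfy $|\ell_i|\le1$, but $\|R\|$ may be of order $p$.

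The **independent-component case** is $q_\mu=T\omega_\mu$, where $T$ is a deterministic square matrix and $\omega_\mu$ has independent standardized entries with uniformly bounded moments of each order. It satisfies (A2). So does any centered law with a bounded Poincaré constant.

**Edges.** Let $\sigma_1\ge\dots\ge\sigma_p$ be the eigenvalues of $\Sigma$, and put
$$h(b)=\frac1b+\frac1n\operatorname{tr}\Sigma(I-b\Sigma)^{-1}.$$
Following [FJ], a real critical point $b$ of $h$ is *regular* if $|b|$ is bounded, and $|h''(b)|$ and $\min_j|1-b\sigma_j|$ are bounded away from zero, uniformly in $n$. The corresponding edge of the deformed Marchenko–Pastur law and its scale are
$$E=h(b),\qquad \gamma=(h''(b)/2)^{1/3}.$$
We take the real cube root, so $\gamma<0$ at a left edge.

The top edge corresponds to the unique critical point in $(0,1/\sigma_1)$. It is regular under El Karoui's condition

**(E)** $b\sigma_1\le1-\tau$ for this critical point.

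Let $\mathcal A_1>\mathcal A_2>\cdots$ be the joint limit of the rescaled top eigenvalues of the GOE. Thus $\mathcal A_1$ has the Tracy–Widom law $\mathrm{TW}_1$.

**Theorem 1.** *Let $K=0$, so that $R=\Sigma$, and assume (A1) and (A2).*

*(a) If (E) holds and $\phi\ne1$, then at the top edge*
$$n^{2/3}(\lambda_1(\hat R)-E)/\gamma\Rightarrow \mathrm{TW}_1 .$$

*(b) In the independent-component case, under (E), for every $\phi$ and every fixed $k$,*
$$\big(n^{2/3}(\lambda_j(\hat R)-E)/\gamma\big)_{j\le k}\Rightarrow(\mathcal A_j)_{j\le k}.$$

*(c) In the independent-component case, if $\phi<1$ and the lowest edge $E$ is regular, then $n^{2/3}(\lambda_p(\hat R)-E)/\gamma\Rightarrow\mathrm{TW}_1$.*

The restriction $\phi\neq1$ in (a) is inherited from [CL] and is not used in our comparison.

For the model with factors, define at the top edge
$$w_i=\frac1n\big[\Sigma(I-b\Sigma)^{-2}\big]_{ii},\qquad \Lambda=\sum_iw_i\ell_i\ell_i^T,\qquad s_n^2=\frac{n^{1/3}}{\gamma^2}\operatorname{Var}(f_1^T\Lambda f_1).$$

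**Theorem 2.** *Assume (A1)–(A3), (E), and $\operatorname{dist}(1/b,\operatorname{spec}R)\ge\tau$. Let $r$ be the number of eigenvalues of $R$ above $1/b$, and set*
$$\zeta_j=n^{2/3}(\lambda_{r+j}(\hat R)-E)/\gamma .$$
*Either let $k=1$ and $\phi\ne1$, or let $k$ be any fixed integer in the independent-component case. Let $\mathcal Z$ be standard normal and independent of $(\mathcal A_j)$.*

*(a) If $s_n\to s\in[0,\infty)$, then $(\zeta_j)_{j\le k}\Rightarrow(\mathcal A_j+s\mathcal Z)_{j\le k}$.*

*(b) If $s_n\to\infty$, then $\zeta_1/s_n\Rightarrow\mathcal Z$.*

*(c) For any sequence $s_n$, $(\zeta_j-\zeta_{j+1})_{j<k}\Rightarrow(\mathcal A_j-\mathcal A_{j+1})_{j<k}$.*

*If no nonzero quadratic form in $f_1$ is almost surely constant, then $s_n\asymp n^{-5/6}\|LL^T\|_F$. In that case $s_n\to0$ if and only if $n^{-5/6}\|R\|_F\to0$, and $s_n\to\infty$ if and only if $n^{-5/6}\|R\|_F\to\infty$.*

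In regime (b), a test comparing $\zeta_1$ with a Tracy–Widom quantile has asymptotic size $1/2$. By (c), ratios of gaps, as used by Onatski [O], keep their universal limit.

**Example.** Take Gaussian data with $R=(1-\rho)I+\rho\mathbf 1\mathbf 1^T$, where $\rho\le1-\tau$ and $p\rho\to\infty$. Then $r=1$, $E=(1-\rho)(1+\sqrt{p/n})^2$, and
$$s_n=\sqrt2\,\rho\,p^{1/6}(1+\sqrt{p/n})^{2/3}.$$
So $\lambda_2(\hat R)$ changes from Tracy–Widom to Gaussian at $\rho\asymp p^{-1/6}$.

### The comparison theorem

We write $Y\prec Y'$ if $\mathbb P(|Y|>n^\varepsilon Y')\le n^{-d}$ for all $\varepsilon,d>0$ and all large $n$, uniformly in any parameters. We also use this notation for deterministic quantities.

For any regular critical point $b$, define the $K\times K$ matrices
$$B=bL^T(I-b\Sigma)^{-1}L,\qquad N=(I+L^TL)^{-1/2}.$$
We assume the non-criticality condition
$$\big\|\big(N(I-B)N\big)^{-1}\big\|=O(1),\tag{2.1}$$
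which is vacuous if $K=0$. Put
$$r=\begin{cases}n_-(I-B),&b>0,\\-1-n_-(I-B),&b<0.\end{cases}\tag{2.2}$$

In the next theorem the factors are deterministic and satisfy
$$\max_\mu|f_\mu|\prec1,\qquad \|\hat C-I\|\prec n^{-1/2},\qquad\text{where }\ \hat C=\frac1n\sum_\mu(f_\mu-\bar f)(f_\mu-\bar f)^T.\tag{2.3}$$
Set
$$D_0=\operatorname{diag}(L\hat CL^T+\Sigma),\qquad\tilde\Sigma=D_0^{-1/2}\Sigma D_0^{-1/2},\qquad H=\frac1n\sum_\mu D_0^{-1/2}q_\mu q_\mu^TD_0^{-1/2}.$$
Let $\tilde E$ be the edge for $\tilde\Sigma$ next to $E$, constructed in Lemma 7. If $K=0$, then $D_0=I$ and $\tilde E=E$.

**Theorem 3.** *Assume (A1), (A2), (2.1) and (2.3), with $b$ regular, and let $\delta=10^{-3}$. With probability tending to one, every $j$ with $|\lambda_j(H)-\tilde E|\le n^{-2/3+\delta}$ satisfies*
$$|\lambda_{j+r}(\hat R)-\lambda_j(H)|\le n^{-7/10}.$$

## 3. Tools

In Sections 3 and 4, $\Sigma$ and $(q_\mu)$ satisfy (A1) and (A2), with no condition on the diagonal of $\Sigma$, and $b$ is regular. Put
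$$y_\mu=q_\mu/\sqrt n,\qquad X=(y_1,\dots,y_n),\qquad H=XX^T .$$
Let $t_0=n^{-2/3}$. For $\eta\in[t_0,1]$ write
$$z=E+i\eta,\qquad G(\eta)=(H-z)^{-1},\qquad\psi=\eta^{-1/4}\in[1,n^{1/6}].$$
Let $m=m(z)$ be the solution of $h(-m)=z$ with $\operatorname{Im}m>0$, and let $\Pi=-z^{-1}(I+m\Sigma)^{-1}$.

A *test vector* is a vector $u=a+Xv$, where $a\in\mathbb R^p$ and $v\in\mathbb R^n$ are deterministic and have bounded norms.

### Quoted results

**Fact 1** ([FJ, Propositions 2.6, 3.1, 3.3]). The edge $E$ is separated from the other edges. We have $E\asymp|b|\asymp|m|\asymp1$, $\|\Pi\|=O(1)$ and $|m+b|=O(\sqrt\eta)$. Consequently
$$\Pi=-E^{-1}(I-b\Sigma)^{-1}+O(\sqrt\eta),\qquad zm=-Eb+O(\sqrt\eta).\tag{3.1}$$

**Fact 2** (Ma and Misiakiewicz [MM, Lemma 2.3, Theorem 2.4]; earlier [KY] for independent components). For test vectors $u=a+Xv$ and $u'=a'+Xv'$,
$$u^TG(\eta)u'=a^T\Pi a'+(1+zm)\,v^Tv'+O_\prec(n^{-1/2}\psi).\tag{3.2}$$
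This is their law for the linearized resolvent. Its error $\sqrt{\operatorname{Im}m/(n\eta)}+1/(n\eta)$ is $O(n^{-1/2}\psi)$ for our $z$. Also $\|H\|\prec1$ by [FMPW, Lemma 3.8].

**Fact 3.** The three statements of Theorem 1 hold for $H$ in place of $\hat R$. Statement (a) is [CL, Corollary 1.4]. Statement (b) is [KY, Corollary 3.19], building on [LS]. Statement (c) is [FJ, Theorem 2.9] combined with the rigidity and universality theorems of [KY].

### Elementary consequences

Applying (A2) to $A^*A$ shows that, for any complex matrix $A$ independent of $y_\mu$,
$$|Ay_\mu|\prec n^{-1/2}\|A\|_F .\tag{3.3}$$
For real $u$ we have $|Gu|^2=\eta^{-1}\operatorname{Im}u^TGu$. Since $n^{-1/2}\psi\le\sqrt\eta$, (3.1) and (3.2) give
$$|G(\eta)u|\prec\psi\quad\text{for every test vector }u.\tag{3.4}$$

**Removing one observation.** Let $H_\nu=H-y_\nu y_\nu^T$, let $G_\nu$ be its resolvent, and set $g_\nu=G_\nu y_\nu$. The Sherman–Morrison formula gives
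$$G=G_\nu-\beta_\nu g_\nu g_\nu^T,\qquad Gy_\nu=\beta_\nu g_\nu,\qquad\beta_\nu=1-y_\nu^TGy_\nu .$$
Since $y_\nu=Xe_\nu$ is a test vector, (3.2) and (3.4) give
$$\beta_\nu=-zm+O_\prec(n^{-1/2}\psi),\qquad|\beta_\nu|^{\pm1}\prec1,\qquad|g_\nu|\prec\psi .\tag{3.5}$$
They also give $a^Tg_\nu\prec n^{-1/2}\psi$ for deterministic unit $a$. Hence, for deterministic unit vectors $a,a'$, real or complex,
$$a^T(G_\nu-\Pi)a'\prec n^{-1/2}\psi,\qquad|G_\nu a|\prec\psi .\tag{3.6}$$

**Dyadic projections.** Let $t_j=2^jt_0$ for $0\le j\le j_*$, where $t_{j_*}\in(1/2,1]$. For $M=H$ or $M=H_\nu$, let $P_j$ be the spectral projection of $M$ onto

- $\{|x-E|\le t_0\}$ if $j=0$;
- $\{t_{j-1}<|x-E|\le t_j\}$ if $0<j<j_*$;
- $\{|x-E|>t_{j_*-1}\}$ if $j=j_*$.

These $O(\log n)$ projections sum to $I$. Since $\|M\|\prec1$, for all $\eta\in[t_0,1]$,
$$\|(M-E-i\eta)^{-1}P_j\|\le2/t_j,\qquad\|(M-E-it_j)P_j\|\prec t_j .\tag{3.7}$$

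## 4. The sample variances are negligible at the edge

Let $c_{i\mu}$ be deterministic real numbers with $\max|c_{i\mu}|\prec n^{-1/2}$. Define centered diagonal matrices $\xi_\mu$, and their sum, by
$$(\xi_\mu)_{ii}=y_{i\mu}^2-\Sigma_{ii}/n+2c_{i\mu}y_{i\mu},\qquad\Delta=\sum_\mu\xi_\mu .$$
By (A2) and (3.3), for any $a\in\mathbb C^p$ independent of $y_\mu$,
$$\sum_ia_i(\xi_\mu)_{ii}\prec\frac{|a|}n,\qquad\|\xi_\mu\|\prec\frac1n,\qquad\|\Delta\|\prec n^{-1/2}.\tag{4.1}$$
The last bound uses the Marcinkiewicz–Zygmund inequality for the sum over $\mu$.

Put
$$W=|G(t_0)|=\big((H-E)^2+t_0^2\big)^{-1/2}.$$
The norm bound in (4.1) gives only $\|W^{1/2}\Delta W^{1/2}\|\prec n^{1/6}$. The main estimate of the paper is the following.

**Proposition 4.** *For every $\varepsilon>0$, with probability tending to one,*
$$\|W^{1/2}\Delta W^{1/2}\|\le n^{-1/18+\varepsilon}.$$

Fix $\eta,\eta'\in[t_0,1]$. In this section a prime denotes evaluation at $\eta'$. All estimates are uniform in $\eta,\eta',\mu,\nu$.

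**Lemma 5.** *Let $\xi$ be a random real symmetric matrix, not necessarily independent of $X$. Suppose that $\|\xi\|\prec1/n$ and that $\|G_\nu\xi G'_\nu\|_F\prec n^{-1/2}\psi\psi'$ for all $\eta,\eta'$. Then*
$$|G'_\nu\xi g_\nu|\prec n^{-1/2}\psi',\qquad g_\nu^T\xi g'_\nu\prec n^{-5/6}.$$

*Proof.* Use the projections of $H_\nu$. Since
$$P_jg_\nu(\eta)=G_\nu(\eta)(H_\nu-E-it_j)P_j\,g_\nu(t_j),$$
(3.5) and (3.7) give $|P_jg_\nu(\eta)|\prec t_j^{-1/4}$.

The hypothesis at $(t_j,\eta')$ and (3.7) give $\|G'_\nu\xi P_j\|\prec n^{-1/2}t_j^{3/4}\psi'$. Multiplying these two bounds and summing over $j$ proves the first claim.

Similarly, the hypothesis at $(t_j,t_k)$ and the bound on $\|\xi\|$ give
$$\|P_j\xi P_k\|\prec\min\{n^{-1/2}(t_jt_k)^{3/4},\,n^{-1}\}\le n^{-5/6}(t_jt_k)^{1/4}.$$
Here we used $\min(x,y)\le x^{1/3}y^{2/3}$. Multiply by $|P_jg_\nu||P_kg'_\nu|\prec(t_jt_k)^{-1/4}$ and sum over $j,k$. ∎

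**Lemma 6.** *For every $\varepsilon>0$ and all large $n$,*
$$\mathbb E\|G\Delta G'\|_F^2\le n^{1/3+\varepsilon}(\psi\psi')^2 .$$

*Proof.* Every variable whose expectation we take is bounded by a fixed polynomial in $n$ and $\max_\mu|y_\mu|$. So the $\prec$ bounds below with deterministic right sides also hold in $L^2$, up to a factor $n^\varepsilon$.

Put $Z_\mu=G\xi_\mu G'$ and $Z_{\mu\nu}=G_\nu\xi_\mu G'_\nu$. Dropping the index $\nu$ from $g$ and $\beta$, we have
$$Z_\mu-Z_{\mu\nu}=-\beta\,g\,(G'_\nu\xi_\mu g)^T-\beta'(G_\nu\xi_\mu g')\,g'^T+\beta\beta'(g^T\xi_\mu g')\,gg'^T.\tag{4.2}$$

*Step 1: the size of one term.* The matrix $G_\mu$ is independent of $y_\mu$. Applying (4.1) to each entry of $Z_{\mu\mu}$, and then (3.6), gives
$$\|Z_{\mu\mu}\|_F^2\prec n^{-2}\sum_i|G_\mu e_i|^2|G'_\mu e_i|^2\prec n^{-1}(\psi\psi')^2 .$$
So Lemma 5 applies with $\xi=\xi_\mu$ and $\nu=\mu$. Together with (3.5) and (4.2), it gives
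$$\|Z_\mu\|_F\prec n^{-1/2}\psi\psi'.\tag{4.3}$$

*Step 2: the influence of another observation.* Let $\nu\ne\mu$. Then $Z_{\mu\nu}$ is independent of $y_\nu$, and the three expressions in parentheses in (4.2) equal
$$Z_{\mu\nu}^Ty_\nu,\qquad Z_{\mu\nu}y_\nu,\qquad y_\nu^TZ_{\mu\nu}y_\nu .$$
By (3.3) and $|y_\nu|\prec1$, each has norm $\prec n^{-1/2}\|Z_{\mu\nu}\|_F$. Since $\psi\psi'\le n^{1/3}$, it follows that
$$\|Z_\mu-Z_{\mu\nu}\|_F\prec n^{-1/6}\|Z_{\mu\nu}\|_F .$$
Absorbing this error and using (4.3), we obtain $\|Z_{\mu\nu}\|_F\prec n^{-1/2}\psi\psi'$.

Now return to (4.2). The first two terms have Frobenius norm $\prec(\psi+\psi')\,n^{-1}\psi\psi'$. The third is controlled by Lemma 5, whose hypothesis we have just verified. Thus
$$\|Z_\mu-Z_{\mu\nu}\|_F\prec n^{-5/6}\psi\psi'\qquad(\nu\ne\mu).\tag{4.4}$$

*Step 3: the conditional mean.* Let $\mathbb E_\mu$ denote expectation over $y_\mu$ alone. We claim that
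$$\big(\mathbb E\|\mathbb E_\mu Z_\mu\|_F^2\big)^{1/2}\prec n^{-5/6}\psi\psi'.\tag{4.5}$$

Use (4.2) with $\nu=\mu$, and note that $\mathbb E_\mu Z_{\mu\mu}=0$. By Lemma 5, the third term has norm $\prec n^{-5/6}\psi\psi'$. The first two terms are exchanged by transposing and swapping $\eta$ with $\eta'$, so it suffices to treat the first.

By (3.5) and Lemma 5, replacing $\beta$ by $-zm$ in that term costs
$$O_\prec\big(n^{-1/2}\psi\cdot\psi\cdot n^{-1/2}\psi'\big)=O_\prec(n^{-5/6}\psi\psi').$$
It remains to bound
$$\mathbb E_\mu\big[gg^T\xi_\mu G'_\mu\big]=G_\mu\Phi(G_\mu)G'_\mu,$$
where $\Phi$ is the deterministic linear map
$$\Phi(A)=\sum_i\Gamma_iAe_ie_i^T,\qquad\Gamma_i=\mathbb E\big[(\xi_\mu)_{ii}\,y_\mu y_\mu^T\big].$$

For deterministic symmetric $A$, Cauchy–Schwarz and (A2) give
$$\operatorname{tr}\Gamma_iA=\operatorname{Cov}\big((\xi_\mu)_{ii},\,y_\mu^TAy_\mu\big)\prec n^{-2}\|A\|_F .$$
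Taking $A=\Gamma_i$, we get
$$\|\Gamma_i\|_F\prec n^{-2}.\tag{4.6}$$
This replaces the Wick computation of [JL]. For Gaussian data with $c_{i\mu}=0$, one has exactly $\Gamma_i=2n^{-2}\Sigma e_ie_i^T\Sigma$.

Split $\Phi(G_\mu)=\Phi(\Pi)+\Phi(G_\mu-\Pi)$. The vectors $\Gamma_i\Pi e_i$ are deterministic, so (3.6) and (4.6) give
$$\|G_\mu\Phi(\Pi)G'_\mu\|_F\le\sum_i|G_\mu\Gamma_i\Pi e_i|\,|G'_\mu e_i|\prec n^{-1}\psi\psi'.$$
Again by (3.6),
$$\Phi(G_\mu-\Pi)_{ki}=(\Gamma_ie_k)^T(G_\mu-\Pi)e_i\prec n^{-1/2}\psi\,|\Gamma_ie_k| .$$
Summing squares gives $\|\Phi(G_\mu-\Pi)\|_F\prec n^{-2}\psi$. Since $\|G_\mu\|\le\psi^4$ and $\psi,\psi'\le n^{1/6}$,
$$\|G_\mu\Phi(G_\mu-\Pi)G'_\mu\|_F\prec n^{-2}\psi^5\psi'^4\le n^{-5/6}\psi\psi'.$$
This proves (4.5).

*Step 4: summation.* We use the second-moment form of fluctuation averaging (compare [EKYY]). The operators $Q_\mu=1-\mathbb E_\mu$ are commuting orthogonal projections on the space of square-integrable random matrices. Hence, for $\mu\ne\nu$,
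$$\big|\mathbb E\langle Q_\mu Z_\mu,Q_\nu Z_\nu\rangle\big|=\big|\mathbb E\langle Q_\mu Q_\nu Z_\mu,Q_\mu Q_\nu Z_\nu\rangle\big|\le\tfrac12\mathbb E\|Q_\nu Z_\mu\|_F^2+\tfrac12\mathbb E\|Q_\mu Z_\nu\|_F^2 .$$
Also $Q_\nu Z_{\mu\nu}=0$. Therefore (4.3) and (4.4) give
$$\mathbb E\Big\|\sum_\mu Q_\mu Z_\mu\Big\|_F^2\le\sum_\mu\mathbb E\|Z_\mu\|_F^2+\sum_{\mu\ne\nu}\mathbb E\|Z_\mu-Z_{\mu\nu}\|_F^2\prec n^{1/3}(\psi\psi')^2 .$$
By (4.5) and the triangle inequality, $\sum_\mu\mathbb E_\mu Z_\mu$ obeys the same bound. The two sums add up to $G\Delta G'$. ∎

*Proof of Proposition 4.* Use the projections of $H$. Apply Lemma 6 and Markov's inequality to the $O(\log^2n)$ pairs $(t_j,t_k)$. By (3.7) and (4.1), with probability tending to one, for all $j,k$,
$$\|P_j\Delta P_k\|\le n^{\varepsilon/2}\min\{n^{1/6}(t_jt_k)^{3/4},\,n^{-1/2}\}\le n^{-1/18+\varepsilon/2}(t_jt_k)^{1/2}.$$
Here we used $\min(x,y)\le x^{2/3}y^{1/3}$. Since $\|W^{1/2}P_j\|\le(2/t_j)^{1/2}$, summing over $j,k$ finishes the proof. ∎

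## 5. Proof of Theorem 3

We first compute how the edge moves under a diagonal rescaling. The weights $w_i$ are defined as in Section 2, at the critical point under consideration.

**Lemma 7.** *Let $b$ be regular for $\Sigma$, and let $\Theta$ be diagonal with $\|\Theta\|\to0$. Then $\tilde\Sigma=(I+\Theta)^{-1/2}\Sigma(I+\Theta)^{-1/2}$ has a regular critical point $\tilde b=b+O(\|\Theta\|)$, with*
$$\tilde\gamma=\gamma+O(\|\Theta\|),\qquad\tilde E=E-\sum_iw_i\Theta_{ii}+O(\|\Theta\|^2).$$
*If $E$ is the top edge and (E) holds, then $\tilde E$ is the top edge for $\tilde\Sigma$, and (E) holds for it with $\tau/2$.*

*Proof.* The function $h$ for $\tilde\Sigma$ is
$$\tilde h(x)=\frac1x+\frac1n\operatorname{tr}\Sigma(I+\Theta-x\Sigma)^{-1}.$$
On a fixed neighborhood of $(x,\Theta)=(b,0)$, its derivatives of each order are bounded uniformly in $n$, with the operator norm on $\Theta$.

Since $h'(b)=0$ and $|h''(b)|$ is bounded below, $\tilde h'$ has a zero $\tilde b=b+O(\|\Theta\|)$. Regularity and the formula for $\tilde\gamma$ follow by continuity. In the Taylor expansion of $\tilde h(\tilde b)$ at $(b,0)$, the term linear in $\tilde b-b$ vanishes. The term linear in $\Theta$ is $-n^{-1}\operatorname{tr}\Theta\Sigma(I-b\Sigma)^{-2}$. The last assertion follows from $\tilde b\|\tilde\Sigma\|=b\sigma_1+o(1)$. ∎

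We apply the lemma with $\Theta=D_0-I$. Its entries are
$$\Theta_{ii}=\ell_i^T(\hat C-I)\ell_i ,\tag{5.1}$$
so $\|\Theta\|\prec n^{-1/2}$. The vectors $D_0^{-1/2}q_\mu$ satisfy (A1) and (A2) with covariance $\tilde\Sigma$ and adjusted constants. From now on we apply Sections 3 and 4 to them, at the edge $\tilde E$. Thus $y_\mu=n^{-1/2}D_0^{-1/2}q_\mu$, and $H=XX^T$ is the matrix of Theorem 3.

### Step 1: an exact decomposition

Let $F$ have columns $(f_\mu-\bar f)/\sqrt n$, and set
$$v_0=n^{-1/2}(1,\dots,1)^T,\qquad V=F^T\hat C^{-1/2},\qquad\tilde L=D_0^{-1/2}L\hat C^{1/2}.$$
The columns of $(V,v_0)$ are deterministic and orthonormal. The centered data matrix, multiplied by $n^{-1/2}D_0^{-1/2}$, is $\tilde LV^T+X(I-v_0v_0^T)$. Hence
$$S:=D_0^{-1/2}\hat SD_0^{-1/2}=H+UJU^T,$$
where
$$U=(\tilde L+XV,\ XV,\ Xv_0),\qquad J=I_K\oplus(-I_{K+1}).$$

Put $D=\operatorname{diag}S$, so that $\hat R=D^{-1/2}SD^{-1/2}$. Since $\operatorname{diag}(\tilde L\tilde L^T+\tilde\Sigma)=I$,
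$$D=I+\Delta-\operatorname{diag}(Xv_0v_0^TX^T).$$
Here $\Delta$ is as in Section 4, with $c_{i\mu}=(D_0^{-1/2}LF)_{i\mu}\prec n^{-1/2}$.

Each coordinate of $Xv_0$ is $\prec n^{-1/2}$ by the Marcinkiewicz–Zygmund inequality, so the last diagonal matrix has norm $\prec1/n$. Also $\|W\|\le n^{2/3}$. By Proposition 4, with probability tending to one, $D>0$ and
$$\|W^{1/2}(D-I)W^{1/2}\|\le n^{-1/18+\delta}.\tag{5.2}$$

Let $\mathcal N=(\hat C^{-1/2}N)\oplus I_{K+1}$. The first block of $U\mathcal N$ is $D_0^{-1/2}LN+XV\hat C^{-1/2}N$. Since $\|LN\|\le1$, every column $u$ of $U\mathcal N$ is a test vector, however large $L$ is. By (3.4) and (3.7), $|P_ju|\prec t_j^{3/4}$. Therefore
$$|Wu|^2\prec t_0^{-1/2},\qquad u^TWu\le\sum_j2t_j^{-1}|P_ju|^2\prec1.\tag{5.3}$$

Next let $t=3n^\delta t_0$. By (3.4),
$$\#\{j:|\lambda_j(H)-\tilde E|\le t\}\le2t^2\|G(t)\|_F^2\prec nt^{3/2}=O(n^{3\delta/2}).\tag{5.4}$$

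We work on the event, of probability tending to one, on which:

- $D>0$ and (5.2) holds;
- (5.3) and (5.4) hold with a loss of at most $n^{\delta/4}$;
- (3.2) holds at $\eta=t_0$ for the columns of $U\mathcal N$, with the same loss.

The rest of the argument is deterministic.

### Step 2: removing the sample variances

Call a real number $\lambda$ *admissible* if
$$|\lambda-\tilde E|\le2n^\delta t_0,\qquad\operatorname{dist}(\lambda,\operatorname{spec}H)\ge n^{-1/20}t_0 .$$
Put $G_\lambda=(H-\lambda)^{-1}$ and $M=H-\lambda D$. All estimates below are uniform over admissible $\lambda$.

Since $|\lambda-\tilde E-it_0|\le3n^\delta t_0$, comparing eigenvalue by eigenvalue gives
$$|G_\lambda|\le4n^{1/20+\delta}W,\qquad|G_\lambda-G(t_0)|\le12n^{1/20+2\delta}t_0W^2.\tag{5.5}$$
Because $\frac1{20}-\frac1{18}+2\delta<-3\delta$, (5.2) and (5.5) imply that, in operator norm,
$$|G_\lambda|^{1/2}M|G_\lambda|^{1/2}=\operatorname{sgn}(H-\lambda)+O(n^{-3\delta}).$$
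So $M$ is invertible, and
$$n_+(M)=n_+(H-\lambda),\qquad M^{-1}=G_\lambda+|G_\lambda|^{1/2}\,O(n^{-3\delta})\,|G_\lambda|^{1/2}.\tag{5.6}$$

Let $u,u'$ be columns of $U\mathcal N$. By (5.3) and (5.5),
$$u^T|G_\lambda-G(t_0)|\,u=O(n^{1/20+3\delta-1/3})=o(1).$$
It follows that $u^T|G_\lambda|u\le u^TWu+o(1)=O(n^\delta)$. By Cauchy–Schwarz and (5.6),
$$u^TM^{-1}u'=u^TG(t_0)u'+o(1).\tag{5.7}$$

### Step 3: counting eigenvalues

By Sylvester's law of inertia,
$$n_+(\hat R-\lambda)=n_+(S-\lambda D)=n_+(M+UJU^T).$$
Compute the inertia of $\begin{pmatrix}M&U\\U^T&-J\end{pmatrix}$ using each of its two Schur complements. With (5.6), this gives
$$n_+(\hat R-\lambda)=n_+(H-\lambda)+n_-(J+U^TM^{-1}U)-(K+1).\tag{5.8}$$

Put $\theta=Eb$. We use (5.7), (3.2) and (3.1). The quantities $\hat C$, $D_0$, $\tilde\Sigma$, $\tilde b$, $\tilde E$ differ from $I$, $I$, $\Sigma$, $b$, $E$ by $o(1)$. Since $N$ and $LN$ are bounded, we obtain
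$$\mathcal N^T(J+U^TM^{-1}U)\mathcal N=\begin{pmatrix}(2-\theta)N^2-\theta^{-1}NBN&(1-\theta)N&0\\(1-\theta)N&-\theta I_K&0\\0&0&-\theta\end{pmatrix}+o(1).$$
The Schur complement of the block $-\theta I_{K+1}$ in the displayed matrix is
$$\Big(2-\theta+\frac{(1-\theta)^2}\theta\Big)N^2-\frac1\theta NBN=\frac1\theta N(I-B)N .$$

By (2.1) and $|\theta|\asymp1$, the displayed matrix has a bounded inverse. So the $o(1)$ error does not change its inertia. Its number of negative eigenvalues is $K+1+n_-(I-B)$ if $b>0$, and $K-n_-(I-B)$ if $b<0$. By (2.2) and (5.8),
$$n_+(\hat R-\lambda)=n_+(H-\lambda)+r\quad\text{for every admissible }\lambda.\tag{5.9}$$

### Step 4: conclusion

By (5.4), the non-admissible points within $2n^\delta t_0$ of $\tilde E$ have total length at most
$$2n^{2\delta-1/20}t_0<n^{-7/10}.$$
So if $|\lambda_j(H)-\tilde E|\le n^\delta t_0$, there are admissible points $\lambda^-<\lambda_j(H)<\lambda^+$, each within $n^{-7/10}$ of $\lambda_j(H)$. By (5.9),
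$$n_+(\hat R-\lambda^-)\ge j+r,\qquad n_+(\hat R-\lambda^+)\le j+r-1 .$$
Hence $1\le j+r\le p$ and $\lambda^-<\lambda_{j+r}(\hat R)\le\lambda^+$. ∎

## 6. Proofs of Theorems 1 and 2

*Proof of Theorem 1.* Here $K=0$ and $D_0=I$. In (a) and (b) we have $b>0$. The same holds in (c): if $x<0$ and $p<n$, then
$$x^2h'(x)=-1+\frac1n\sum_j\Big(\frac{x\sigma_j}{1-x\sigma_j}\Big)^2<0,$$
so $h$ has no negative critical point. Thus $r=0$ in all three cases.

By Fact 3, the relevant eigenvalues of $H$ lie within $n^{-2/3+\delta}$ of $E$ with probability tending to one. Since $n^{-7/10}=o(n^{-2/3})$, Theorem 3 transfers their limit laws to $\hat R$. ∎

*Proof of Theorem 2.*

**Non-criticality.** Put $A=b^{-1}I-\Sigma$. By (E), $A$ is bounded above and below by positive multiples of $I$, and $B=L^TA^{-1}L$. The matrix
$$I-A^{-1/2}LL^TA^{-1/2}=A^{-1/2}(b^{-1}I-R)A^{-1/2}$$
has a bounded inverse and exactly $r$ negative eigenvalues. The matrices $A^{-1/2}LL^TA^{-1/2}$ and $B$ have the same nonzero eigenvalues. So the spectrum of $B$ stays away from $1$, and $n_-(I-B)=r$, in agreement with (2.2).

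It follows that $(I+B)^{-1/2}(I-B)(I+B)^{-1/2}$ has a bounded inverse. Since $I+B\asymp I+L^TL$ as quadratic forms, $(I+B)^{1/2}N$ and its inverse are bounded. This proves (2.1).

**Conditioning on the factors.** By (A3), there is a sequence $\delta_n\to0$ such that the event
$$\mathcal F_n=\big\{\max_\mu|f_\mu|\le n^{\delta_n},\ \|\hat C-I\|\le n^{-1/2+\delta_n}\big\}$$
has probability tending to one. On this event put
$$\chi_j=n^{2/3}(\lambda_{r+j}(\hat R)-\tilde E)/\gamma .$$

Every deterministic sequence of factor values in $\mathcal F_n$ satisfies (2.3). Along such a sequence, Lemma 7, Fact 3 for $\tilde\Sigma$, and Theorem 3 give $(\chi_j)_{j\le k}\Rightarrow(\mathcal A_j)_{j\le k}$.

The sequence was arbitrary. So for every bounded continuous $\varphi$,
$$\mathbb E[\varphi(\chi_1,\dots,\chi_k)\mid f_1,\dots,f_n]\to\mathbb E\varphi(\mathcal A_1,\dots,\mathcal A_k)$$
uniformly on $\mathcal F_n$. Thus $(\chi_j)_{j\le k}$ converges to $(\mathcal A_j)_{j\le k}$ and is asymptotically independent of the factors.

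**The random shift.** We have $\zeta_j=\chi_j+n^{2/3}(\tilde E-E)/\gamma$. The shift does not depend on $j$, which proves (c).

Both $\|\hat C-I\|$ and $|\bar f|$ are $O_{\mathbb P}(n^{-1/2})$, and $\|\Lambda\|=O(1)$. So Lemma 7 and (5.1) give
$$\frac{n^{2/3}(\tilde E-E)}\gamma=-\frac1{\gamma n^{1/3}}\sum_\mu\big(f_\mu^T\Lambda f_\mu-\operatorname{tr}\Lambda\big)+O_{\mathbb P}(n^{-1/3}).$$
The main term is centered, depends only on the factors, and has variance $s_n^2$. If $s_n\to0$, it vanishes in probability.

The variable $f_1^T\Lambda f_1-\operatorname{tr}\Lambda$ lies in a fixed finite-dimensional space of random variables, on which the $L^2$ and $L^4$ norms are equivalent. So if $s_n$ is bounded below, Lyapunov's theorem shows that the main term divided by $s_n$ is asymptotically standard normal. With the asymptotic independence above, this proves (a) and (b).

**The threshold.** Suppose that no nonzero quadratic form in $f_1$ is almost surely constant. Equivalence of norms on symmetric $K\times K$ matrices gives $\operatorname{Var}(f_1^T\Lambda f_1)\asymp\|\Lambda\|_F^2$.

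By (A1) and (E), $w_i\asymp1/n$. Hence $\Lambda\asymp L^TL/n$ as quadratic forms, and $s_n\asymp n^{-5/6}\|LL^T\|_F$. Finally,
$$\big|\|R\|_F-\|LL^T\|_F\big|\le\|\Sigma\|_F=O(\sqrt n)=o(n^{5/6}),$$
which gives the last assertion. ∎
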